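\documentclass[11pt,reqno]{amsart}

\usepackage{times}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{observation}[equation]{Observation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\frakG}{\mathfrak{G}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\discr}{\operatorname{discr}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\eps}{\epsilon}

\title{The Picard lattice of a Humbert sextic from a grid of signs}
\author{Claude}
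\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Degtyarev, Dolgachev, and Kond\=o that determines the Picard and transcendental lattices of a Humbert sextic K3 surface of Picard number $15$. The $24$ lines on the surface are written as signed rows and columns of a $3\times3$ grid. The rank, the discriminant form, and the primitivity of their span can then be read off by hand. The same notation gives an elementary proof that the projective automorphisms of every Humbert sextic come from the ambient cubic line complex.
\end{abstract}

\maketitle

\section{Introduction}

A pencil of quartic surfaces in $\bbP^3$ is \emph{desmic} if three of its members are tetrahedra. Humbert \cite{Humbert} attached to such a pencil a cubic line complex $\frakG\subset\bbP^5$, a threefold with $34$ nodes and $24$ planes whose equations were found by Dolgachev and Kond\=o \cite{DK}. A smooth hyperplane section $X$ of $\frakG$ is a K3 surface of degree six, called a \emph{Humbert sextic}. The planes cut $24$ lines on it.

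The main theorem of Degtyarev, Dolgachev, and Kond\=o \cite[Theorem 4.6]{DDK} says that these lines generate $\Pic(X)$ when the Picard number is $15$, and it identifies the transcendental lattice. Their proof rests on three computations: the Smith normal form of the $24\times24$ intersection matrix, the Gram matrix of five explicit vectors in a basis of $15$ lines, and the orbits of a group of order $1152$ on the isotropic elements of order two in the discriminant group.

We replace these computations with one formula, \eqref{eq.model}, which writes each line as a signed row or column of a $3\times3$ matrix. The determinant of the lattice of lines then comes from an index count. The elements of order two in its discriminant group are represented by matrices with even row and column sums, and the isotropic ones visibly by vectors of square $-2$ and degree $0$. The last two steps are those of \cite{DDK}: a smooth surface has no such divisor class, and Nikulin's uniqueness theorem \cite{Nikulin} gives the transcendental lattice. The result is Theorem~\ref{th.main}, and \S\ref{s.lines} and \S\ref{s.Pic} contain its entire proof.

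The other principal result of \cite{DDK} is that the projective automorphisms of any Humbert sextic extend to $\frakG$, so that a general one has only the identity \cite[Lemma 5.1, Theorem 5.2]{DDK}. The difficulty is that special surfaces have extra lines, and one must know that automorphisms preserve the original $24$. Degtyarev and Rams \cite[Theorem 7.6, Corollary 7.8]{DR} deduced this from an algorithmic classification of the line configurations on Humbert sextics. In \S\ref{s.aut} we prove it directly from the grid, keeping their idea of recognizing the two families as the only sets of twelve skew lines. The extension theorem follows, also for isomorphisms between two Humbert sextics; see Theorem~\ref{th.aut}.

The ground field is $\C$. Statement numbers in \cite{DDK} refer to the arXiv version of May 2025.

\section{The Humbert complex and the 24 lines}\label{s.lines}

This section fixes a notation for the lines in which their incidence relation is a one-line rule.

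\subsection{Equations}
After the substitution $y_j\mapsto-\sqrt{-1}\,y_j$, the equations of $\frakG$ from \cite{DK} (see also \cite[\S2.2]{DDK}) read
\begin{equation}\label{eq.G}
x_1^2+x_2^2+x_3^2=y_1^2+y_2^2+y_3^2,\qquad x_1x_2x_3=y_1y_2y_3.
\end{equation}

\begin{defn}
A \emph{Humbert sextic} is a transversal (that is, smooth) section $X=\frakG\cap R$ by a hyperplane $R=V(\sum u_ix_i+\sum v_jy_j)$. Its hyperplane class is denoted by $H$.
\end{defn}

The hyperplane $R$ avoids the singular points of $\frakG$. Among these are the $18$ points $p_{ij}^\pm$ with $x_i=1$, $y_j=\pm1$, and all other coordinates zero, since the cubic equation has zero gradient there. Hence
\begin{equation}\label{eq.uv}
u_i^2\ne v_j^2\quad\text{for all $i,j$}.
\end{equation}

\subsection{Signed rows and columns}
Arrange the nine pairs $(x_i,y_j)$ in a grid:
$$
\begin{array}{|c|c|c|}\hline
(x_1,y_1)&(x_2,y_2)&(x_3,y_3)\\\hline
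(x_2,y_3)&(x_3,y_1)&(x_1,y_2)\\\hline
(x_3,y_2)&(x_1,y_3)&(x_2,y_1)\\\hline
\end{array}
$$
The rows are the graphs of the even permutations of $\{1,2,3\}$, and the columns are the graphs of the odd ones. We write $rs$ for the cell in row $r$ and column $s$. For a cell $c$ carrying $(x_i,y_j)$, let $R_c^\pm$ be the hyperplane $y_j=\pm x_i$.

Choose a row or a column and put signs with product $+1$ in its three cells. The three corresponding hyperplanes meet in a plane, which lies in $\frakG$ by \eqref{eq.G}. The $24$ planes so obtained are the graphs $y=gx$, where $g$ runs over the group $W$ of signed $3\times3$ permutation matrices with an even number of minus signs. Each plane contains some $p_{ij}^\pm$, so it meets $R$ in a line.

Denote by $L_{r,\eps}$ the line given by row $r$ with signs $\eps=(\eps_1,\eps_2,\eps_3)$, and by $M_{s,\eta}$ the line given by column $s$ with signs $\eta=(\eta_1,\eta_2,\eta_3)$. Following \cite{DDK}, we call $\alpha=\{L_{r,\eps}\}$ and $\beta=\{M_{s,\eta}\}$ the two \emph{families}, and the four lines of one row or column a \emph{quartet}. Two distinct lines of a quartet have the same sign in exactly one cell.

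\begin{lemma}\label{lem.incidence}
The $24$ lines are distinct, and the lines in each family are pairwise skew. The lines $L_{r,\eps}$ and $M_{s,\eta}$ meet if and only if they have the same sign in their common cell, that is, $\eps_s=\eta_r$.
\end{lemma}

\begin{proof}
The planes $y=gx$ and $y=hx$, $g\ne h$, meet in the projectivization of the fixed space of $g^{-1}h\in W$.

Within one family, $g^{-1}h$ is diagonal or a signed $3$-cycle, and its fixed space has dimension one. The two planes meet in a single point, so they span a $\bbP^4$. The threefold $\frakG$ is therefore singular at this point, which is not on $X$.

For opposite families, $g^{-1}h$ is a signed transposition. Its nonzero diagonal entry is $\eps_s\eta_r$, and so is the product of its two other nonzero entries. If $\eps_s\eta_r=-1$, the planes are disjoint. If $\eps_s\eta_r=1$, they share a line through some $p_{ij}^\pm$, and this line meets $R$ in exactly one point.
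\end{proof}

Let $\Gamma$ be the incidence graph of the $24$ lines. It does not depend on $X$.

\begin{remark}
List the sign triples in the order $({+}{+}{+})$, $({+}{-}{-})$, $({-}{+}{-})$, $({-}{-}{+})$. Numbering the quartets of each family $(1,2,3,4)$, $(6,8,5,7)$, $(9,12,11,10)$ turns Lemma~\ref{lem.incidence} into \cite[Table 1]{DDK}. The rule itself is familiar in graph theory: it is a standard variant of the Cai--F\"urer--Immerman construction \cite{CFI} (see \cite[\S2.6]{Seppelt}), applied to the complete bipartite graph $K(3,3)$.
\end{remark}

\section{The Picard lattice}\label{s.Pic}

Here we put coordinates on the lattice spanned by the lines, find its discriminant form, and prove the main theorem.

\subsection{Coordinates for the lines}
Let $\Lambda$ be the free abelian group of rank $15$ with one generator $a_r$ for each row, $b_s$ for each column, and $e_c$ for each cell. Define a symmetric bilinear form by
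$$
a_r^2=b_s^2=e_c^2=-\tfrac12,\qquad a_r\cdot b_s=\tfrac12,
$$
all other products of generators being zero. The adjacency matrix of $K(3,3)$ has eigenvalues $3,-3,0,0,0,0$, so twice the Gram matrix of $\Lambda$ has eigenvalues $2,-4,-1,\dots,-1$. Thus $\Lambda$ has signature $(1,14)$ and determinant $2^{-12}$.

Let $S\subset\Lambda$ be the subgroup generated by the $24$ vectors
\begin{equation}\label{eq.model}
L_{r,\eps}=a_r+\sum_s\eps_se_{rs},\qquad
M_{s,\eta}=b_s-\sum_r\eta_re_{rs}.
\end{equation}
We view $E=\bigoplus\Z e_c$ as the group of integral $3\times3$ matrices $m=(m_c)$. Write $\sigma(m)$ for the sum of all entries, and let $D\subset E$ be the subgroup of index two on which $\sigma$ is even.

\begin{proposition}\label{prop.S}
One has $S\cap E=2D$, and $S$ has signature $(1,14)$ and determinant $2^8$. Formula \eqref{eq.model} identifies $S$ with the sublattice of $\Pic(X)$ generated by the $24$ lines, and $H=\sum a_r+\sum b_s$.
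\end{proposition}

\begin{proof}
Modulo $E$, the six quartets give the six basis vectors $a_r,b_s$. Hence $S+E=\Lambda$, and $S\cap E$ is generated by the differences within the quartets. These are the vectors $2(\pm e_c\pm e_{c'})$ with $c\ne c'$ in a common row or column, and they generate $2D$. So $[\Lambda:S]=[E:2D]=2^{10}$ and $\det S=2^{20}\cdot2^{-12}$.

The vectors \eqref{eq.model} have square $-2$, distinct vectors of one family are orthogonal, and
$$
L_{r,\eps}\cdot M_{s,\eta}=\tfrac12(1+\eps_s\eta_r).
$$
By Lemma~\ref{lem.incidence}, these are the intersection numbers of the lines. Thus $S$ and the span of the lines in $\Pic(X)$ are both quotients of the free group $\Z\Gamma$ on the lines, with its intersection form. Both are nondegenerate. For the second this follows from the Hodge index theorem, since the sum of the lines has square $96>0$. So both equal $\Z\Gamma/\!\rad$.

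Finally, $H_0=\sum a_r+\sum b_s$ is a quarter of the sum of the lines. Hence $H_0^2=H_0\cdot H=H^2=6$, and $H_0=H$ by the Hodge index theorem.
\end{proof}

\subsection{The discriminant form}
Let $\discr S=S^\vee\!/S$, with the quadratic form $q(z)=z^2\bmod2\Z$. Let $U(2)$ be the lattice with Gram matrix $\left[\begin{smallmatrix}0&2\\2&0\end{smallmatrix}\right]$. Its discriminant form is $(\xi,\xi')\mapsto\xi\xi'\bmod2\Z$ on $(\Z/2)^2$. We write $[k/16]$, $k$ odd, for the group $\Z/16$ with a generator of square $k/16$.

Let $F\subset D$ be the group of matrices whose row and column sums are all even. By \eqref{eq.model}, $F\subset S^\vee$, so $F/2D$ is a subgroup of $\discr S$. For $m\in F$ we have
\begin{equation}\label{eq.weight}
q(m)=-\tfrac12\sum m_c^2\equiv-\tfrac12\,\#\{c:\text{$m_c$ is odd}\}\pmod{2\Z}.
\end{equation}
An element of $F/2E$ is determined by its upper left $2\times2$ block, which is arbitrary. These $16$ binary matrices are:
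\begin{itemize}
\item the zero matrix, with $q=0$;
\item nine \emph{rectangles}, with ones where two rows cross two columns, and $q=0$;
\item six complements of permutation matrices, with $q=1$.
\end{itemize}
The first ten have rank at most one, so they account for all ten singular blocks. Therefore
\begin{equation}\label{eq.det}
q(m)\equiv m_{11}m_{22}+m_{12}m_{21}\pmod{2\Z}.
\end{equation}

\begin{proposition}\label{prop.discr}
One has $\discr S\cong\discr U(2)\oplus\discr U(2)\oplus[3/16]$. Its $2$-torsion subgroup is $F/2D$.
\end{proposition}

\begin{proof}
Let $F_0=\{m\in F:\sigma(m)\in4\Z\}$. Then $F_0+2E=F$ and $F_0\cap2E=2D$. By \eqref{eq.det}, the subgroup $F_0/2D\cong F/2E$ is isometric to $\discr U(2)\oplus\discr U(2)$. Being nondegenerate, it splits off, and its orthogonal complement has order $2^8/2^4=16$.

Now put
$$
\gamma=\tfrac12\sum e_c+\tfrac18\Bigl(\sum a_r-\sum b_s\Bigr).
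$$
Then $\gamma\cdot a_r=\gamma\cdot e_c=-\frac14$ and $\gamma\cdot b_s=\frac14$, so that
$$
\gamma\cdot L_{r,\eps}=-\tfrac14(1+\eps_1+\eps_2+\eps_3),\qquad
\gamma\cdot M_{s,\eta}=\tfrac14(1+\eta_1+\eta_2+\eta_3).
$$
Three signs with product $1$ have sum $3$ or $-1$, so $\gamma\in S^\vee$. Since $\gamma\cdot m=-\frac14\sigma(m)$ for $m\in E$, the class of $\gamma$ is orthogonal to $F_0/2D$. Its order is divisible by $16$ because $\gamma^2=-\frac98-\frac3{16}=-\frac{21}{16}$. Hence it generates the orthogonal complement, and so does $3\gamma$, whose square is $\frac3{16}-12$.

The $2$-torsion subgroup therefore has order $32$. It contains $F/2D$, which has the same order.
\end{proof}

\subsection{The Picard and transcendental lattices}
We use two general results of Nikulin \cite[Corollaries 1.6.2 and 1.13.3]{Nikulin}. First, a primitive nondegenerate sublattice of an even unimodular lattice and its orthogonal complement have opposite discriminant forms. Second, an even indefinite lattice of rank $n\ge3$ whose discriminant group is generated by at most $n-2$ elements is determined up to isomorphism by its signature and discriminant form.

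\begin{theorem}[{cf.\ \cite[Theorem 4.6]{DDK}}]\label{th.main}
For every Humbert sextic $X$, the lattice $S=\Z\Gamma/\!\rad$ is primitive in $H^2(X,\Z)$, and its orthogonal complement is isomorphic to
$$
T=\begin{bmatrix}-2&1&0\\1&-2&-1\\0&-1&-6\end{bmatrix}\oplus U(2)\oplus U(2).
$$
In particular, if $X$ has Picard number $15$, then $\Pic(X)=S$ and the transcendental lattice of $X$ is isomorphic to $T$.
\end{theorem}

\begin{proof}
The primitive hull $\tilde S$ of $S$ lies in $\Pic(X)$, and $\tilde S/S$ is an isotropic subgroup of the $2$-group $\discr S$. If it is nontrivial, it contains an element of order two. By Proposition~\ref{prop.discr}, this element is represented by some $m\in F\smallsetminus2D$. Since $q(m)=0$, the reduction of $m$ modulo $2$ is zero or a rectangle. The group $2E/2D$ has order two and is generated by any $2e_c$. So, modulo $2D\subset S$, we may take
$$
m=2e_c\qquad\text{or}\qquad m=e_{c_1}+e_{c_2}+e_{c_3}\pm e_{c_4},
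$$
where $c_1,\dots,c_4$ are the cells of the rectangle. In both cases $m\in\Pic(X)$ satisfies $m^2=-2$ and $m\cdot H=0$. By Riemann--Roch, one of $\pm m$ is effective, which is impossible because $H$ is ample. Thus $S$ is primitive, and $S^\perp$ has signature $(2,5)$ and discriminant form $-\discr S$.

The first summand of $T$ has leading principal minors $-2$, $3$, $-16$. It is therefore negative definite, and the third vector of its dual basis has square $-3/16$, so its discriminant form is $[-3/16]$. As $\discr U(2)$ equals its own negative, $T$ also has signature $(2,5)$ and discriminant form $-\discr S$. This group has five generators and the rank is seven, so $S^\perp\cong T$.
\end{proof}

\begin{remark}
A basis of $S$ made of $15$ lines (cf.\ \cite[Proposition 4.1]{DDK}) is also easy to find. Take the six lines with all signs $+$. For each pair $c,c'$ of consecutive cells in the cycle $(11,12,13,23,21,22,32,33,31)$, add the line with minus signs exactly at $c$ and $c'$. The cycle has odd length, so the nine vectors $e_c+e_{c'}$ have determinant $\pm2$ and form a basis of $D$. The claim follows from $S+E=\Lambda$ and $S\cap E=2D$.
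\end{remark}

\section{Projective automorphisms}\label{s.aut}

We now show that the $24$ lines are determined by the embedded surface $X$, and deduce that they determine the coordinates $x_i,y_j$ up to the evident symmetries.

These symmetries form the group $G=(W\times W)\rtimes\Z/2$ of order $1152$. The two copies of $W$ act on $x$ and on $y$, and $\Z/2$ exchanges $x$ with $y$. Since $-1\notin W$, the group $G$ acts faithfully on $\bbP^5$. It preserves $\frakG$ and permutes the $24$ planes. It is transitive on the $18$ hyperplanes $R_c^\pm$ and on the six rows and columns.

\subsection{Conics and extra lines}
A line on $X$ is \emph{extra} if it is not in $\alpha\cup\beta$. A \emph{transversal} of two skew lines is a line on $X$ meeting both.

\begin{observation}\label{obs.transversals}
By Lemma~\ref{lem.incidence}, two lines of one quartet have exactly two transversals in $\alpha\cup\beta$. Two lines from different quartets of one family have exactly three, one in each quartet of the other family.

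In the second case there is no extra transversal. Indeed, suppose the two lines are signed rows, and fill the third row with their entrywise product. All rows and columns of the grid now have product $1$, and by \eqref{eq.model} the six resulting lines add up to $H$. So an extra line meets only one of the six.
\end{observation}

For a cell $c$ carrying $(x_i,y_j)$, let $Q_c=\frakG\cap V(x_i,y_j)$. This is the smooth quadric surface $\sum_{k\ne i}x_k^2=\sum_{l\ne j}y_l^2$. By \eqref{eq.uv} it is not contained in $R$, so $C_c=Q_c\cap R$ is a smooth conic or a pair of intersecting lines. These conics and the first part of the next lemma appear in \cite[\S2.3]{DDK}.

\begin{lemma}\label{lem.conics}
The set $X\cap R_c^\pm$ is the union of $C_c$ and the four lines with sign $\pm$ at $c$. In each row and each column, at most two of the three conics are reducible.
\end{lemma}

\begin{proof}
Using $G$, we may assume that the hyperplane is $y_1=x_1$. Away from $C_c$ we have $x_1\ne0$, and \eqref{eq.G} becomes the pair of equations $(x_2\pm x_3)^2=(y_2\pm y_3)^2$. So $(y_2,y_3)$ is $\pm(x_2,x_3)$ or $\pm(x_3,x_2)$, which gives the four lines.

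The conic $C_c$ is reducible exactly when $R$ is tangent to $Q_c$, that is, when $\sum_{k\ne i}u_k^2=\sum_{l\ne j}v_l^2$. By symmetry it suffices to treat the first row. With $d_k=u_k^2-v_k^2$, its three conditions are $d_2+d_3=0$, $d_1+d_3=0$, and $d_1+d_2=0$. Together they force $d_1=0$, contrary to \eqref{eq.uv}.
\end{proof}

\begin{lemma}[{cf.\ \cite[Theorem 7.6]{DR}}]\label{lem.extra}
An extra line $N$ lies in $C_c$ for a unique cell $c$. The lines of $\alpha$ meeting $N$ are the two in the row of $c$ that have a certain sign at $c$. The same holds for $\beta$ and the column of $c$.
\end{lemma}

\begin{proof}
Two distinct quadrics $Q_c$ meet in a smooth conic or in two points, so $N$ lies on at most one of them.

Suppose that $N$ meets two lines of one family. By Observation~\ref{obs.transversals}, they belong to one quartet, so they have the same sign in some cell $c$. They are skew and lie in one of the hyperplanes $R_c^\pm$, which therefore contains $N$. By Lemma~\ref{lem.conics}, $N\subset C_c$.

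Thus any two lines of one family that meet $N$ agree in one and the same cell $c$. Only two lines of a family have a given sign at $c$, so $N$ meets at most two lines of each family. It meets four lines in all, since the $24$ lines add up to $4H$.
\end{proof}

\begin{proposition}[{cf.\ \cite[Corollary 7.8]{DR}}]\label{prop.families}
Let $A$ be a set of twelve pairwise skew lines on $X$, any two of which have at least two transversals. Then $A=\alpha$ or $A=\beta$.
\end{proposition}

\begin{proof}
Suppose that $A$ contains both $L=L_{r,\eps}$ and $M=M_{s,\eta}$. Their transversals are extra, because the lines in each family are skew. By Lemma~\ref{lem.extra}, they are the two components of $C_{rs}$. A line on $X$ meeting both components lies in their plane. (If it passes through their common point, use that this plane is the tangent plane of $X$ there.) So $L$ and $M$ are coplanar, a contradiction.

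By the symmetry between rows and columns, assume that $A\cap\beta=\varnothing$. Assign each line of $A$ to a row, an extra line going to the row of its conic. Fix a row and let $k$ be the number of extra lines assigned to it. Being skew, they lie in distinct conics, so $k\le2$ by Lemma~\ref{lem.conics}. By Lemma~\ref{lem.extra}, a line of the quartet that is skew to all of them has its signs prescribed in $k$ cells. There are $2^{2-k}$ such lines. So the row accounts for at most $k+2^{2-k}$ lines of $A$, which is $4$ for $k=0$ and $3$ for $k=1,2$. Since $|A|=12$, we have $k=0$ in every row, and $A=\alpha$.
\end{proof}

\subsection{Extension to the line complex}
We first recover the group $\Sym(\Gamma)$ of automorphisms of $\Gamma$, which was found in \cite[\S2.3]{DDK}.

\begin{lemma}\label{lem.Sym}
The natural map $G\to\Sym(\Gamma)$ is an isomorphism.
\end{lemma}

\begin{proof}
Each point $p_{ij}^\pm$ is the intersection of two of the $24$ planes. An element of $G$ preserving each plane is thus a monomial matrix fixing all the $p_{ij}^\pm$, hence a scalar. So the map is injective.

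The graph $\Gamma$ is connected and bipartite, so an automorphism preserves or exchanges the two families. By Observation~\ref{obs.transversals} it permutes the quartets, in one of at most $2\cdot3!\cdot3!=72$ ways. Suppose that it preserves each quartet. The eight lines of the row and column through a cell $c$ form two disjoint quadrangles, one for each sign at $c$. So the automorphism multiplies all signs at $c$ by the same $\theta_c=\pm1$. The matrix $(\theta_c)$ determines the automorphism and has all row and column products equal to $1$, which leaves $16$ possibilities. Hence $|\Sym(\Gamma)|\le72\cdot16=|G|$.
\end{proof}

\begin{theorem}[{cf.\ \cite[Lemma 5.1, Theorem 5.2]{DDK}}]\label{th.aut}
Every projective isomorphism $\phi\colon X\to X'$ between Humbert sextics is the restriction of a unique element of $G$. In particular, the group of projective automorphisms of $X=\frakG\cap R$ is the stabilizer of $R$ in $G$, and it is trivial for general $R$.
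\end{theorem}

\begin{proof}
By Observation~\ref{obs.transversals} and Proposition~\ref{prop.families}, $\phi$ takes the $24$ lines of $X$ to those of $X'$. By Lemma~\ref{lem.Sym}, exactly one element of $G$ permutes the labels in the same way. Composing with its inverse, we may assume that $\phi$ preserves all labels, and we must show that $\phi$ is the restriction of the identity of $\bbP^5$.

The four lines with sign $\pm$ at $c$ include a skew pair, so they span the hyperplane $R\cap R_c^\pm$ of $R$; the same holds on $X'$. Hence a linear lift of $\phi$ satisfies
$$
\phi^*(x_i\pm y_j)=\lambda_{ij}^\pm(x_i\pm y_j)\quad\text{on $R$}
$$
for some constants $\lambda_{ij}^\pm$. For $j\ne k$, the forms $x_i,y_j,y_k$ are linearly independent on $R$: otherwise one of the $u$'s and one of the $v$'s would vanish, contrary to \eqref{eq.uv}. Applying $\phi^*$ to
$$
(x_i+y_j)+(x_i-y_j)=(x_i+y_k)+(x_i-y_k)
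$$
and comparing coefficients gives $\lambda_{ij}^+=\lambda_{ij}^-=\lambda_{ik}^+=\lambda_{ik}^-$. Exchanging the roles of $x$ and $y$, we see that the constants do not depend on $i$ either. So $\phi^*$ multiplies all six coordinates by the same number, as required.

Finally, each of the finitely many nontrivial elements of $G$ preserves only a proper closed set of hyperplanes.
\end{proof}

As a consequence, the hypothesis in the last sentence of Theorem~\ref{th.main} holds for a very general hyperplane.

\begin{corollary}
A very general Humbert sextic has $\Pic(X)=S$.
\end{corollary}

\begin{proof}
Mark the family over a small ball in the five-dimensional space of transversal hyperplanes. The periods lie on a smooth five-dimensional quadric in $\bbP(S^\perp\otimes\C)$. By the global Torelli theorem \cite[Chapter 7, Theorem 5.3]{Huybrechts}, a Hodge isometry between K3 surfaces that takes an ample class to an ample class is induced by an isomorphism. So two members with the same period are projectively isomorphic, and the period map has finite fibers by Theorem~\ref{th.aut}. Hence, for each nonzero $t\in S^\perp$, the locus where the period is orthogonal to $t$ has dimension at most four. Outside these countably many loci the Picard number is $15$, and Theorem~\ref{th.main} applies.
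\end{proof}

\end{document}
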